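# Exact solutions of the Lippmann-Schwinger equation for crossing parabolic walls and confocal parabolic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Lippmann-Schwinger equation in closed form for any finite number of crossing confocal parabolic $\delta$ walls whose strengths are inversely proportional to the square root of the distance to the focus. We obtain the scattered wave for every off-axis plane wave, the Green function, and a factorized $S$ matrix. The Green function then yields an explicit series for the closed confocal parabolic billiard and for finite parabolic segments. The series converges geometrically for every wavenumber and every bounded real strength function, and it still converges for the impenetrable billiard. We also derive the shifts and widths of the resonances and determine all the waves to which the billiard is transparent.

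## I. INTRODUCTION

The Lippmann-Schwinger equation (LSE) expresses a scattering state through the incident wave, the potential, and the free Green function [1]. For a potential concentrated on a curve, it becomes a one-dimensional integral equation. This is the basis of the boundary wall method, which describes the interior and the exterior of a quantum billiard at once [2,3].

Analytical solutions are scarce. Circular and elliptical walls were solved by Maioli and Schmidt [4]. These walls are complete coordinate lines without corners. Walls that meet are harder, because each one scatters the waves diffracted by the other. For straight $\delta$ barriers through a common point, Yu, Qiu, and Cai recently reduced the singular part of the solution to a finite linear system, while the remainder obeys an integral equation [5].

The parabolic geometry was studied by Ruiz-Biestro and Gutiérrez-Vega [6]. They gave an explicit solution for one infinite parabola, with strength proportional to $r^{-1/2}$, illuminated on its convex side. For finite segments they arrived at an infinite linear system. They wrote the confocal billiard formally as a two-potential problem and solved it numerically. To our knowledge, no analytical solution has been given for parabolic $\delta$ walls that intersect.

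In this paper, we first solve the LSE in closed form for any number of parabolae opening in both directions, illuminated on either side. Two opposite parabolae already enclose the confocal billiard. We then remove the parts of the walls beyond the corners and allow an arbitrary strength function. This gives a convergent series for the closed billiard of Ref. [6] in which every operator is known explicitly. Finally, we analyze the resonances and the transparency of the billiard.

Several of our tools are known. We use Cherry's continuous expansion in parabolic cylinder functions [7,8] and the convolution formula for separable Green functions [9]. Our series is a Douglas-Rachford splitting [10], akin to the convergent Born series for volume scatterers [11–13]. Such a splitting needs an absorbing reference problem that can be solved exactly. The new ingredient is that the crossing walls supply one.

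## II. PRELIMINARIES

### A. Lippmann-Schwinger equation in parabolic coordinates

We use units in which the free Hamiltonian is $-\nabla^2$, so $E=k^2$. For a wall $\mathcal C$ with strength $\gamma(s)$ and an incident wave $\phi$, the LSE is

$$
\psi(\mathbf r)=\phi(\mathbf r)-\int_{\mathcal C}ds'\,\gamma(s')\,G(\mathbf r,\mathbf r')\,\psi(\mathbf r'),\qquad G=\frac i4H_0^{(1)}(k|\mathbf r-\mathbf r'|). \tag{1}
$$

The wave $\psi$ is continuous, and its normal derivative jumps by $\gamma\psi$ across the wall.

The parabolic coordinates and their scale factor are

$$
x+iy=re^{i\theta}=\tfrac12(\xi+i\eta)^2,\qquad h=\sqrt{\xi^2+\eta^2}=\sqrt{2r}, \tag{2}
$$

where $(\xi,\eta)$ and $(-\xi,-\eta)$ label the same point. We parametrize a parabola $\eta=\eta_0$ by $t=\xi\in\mathbb R$, and a parabola $\xi=\xi_0$ by $t=\eta\in\mathbb R$. Then $\gamma\,ds=q\,dt$, with the *reduced strength* $q=h\gamma$. The solvable wall of Ref. [6] has constant $q$.

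### B. Parabolic cylinder functions and Weber waves

The Helmholtz equation separates into

$$
-X''-k^2t^2X=2ka\,X \tag{3}
$$

for $t=\xi$, and the same equation with $-a$ for $t=\eta$. Let $a$ be real, $\sigma=\sqrt{-2ik}=\sqrt{2k}\,e^{-i\pi/4}$, and $\nu=-\frac12+ia$. The outgoing solution is

$$
O(a,t)=\sigma^{-\nu}D_\nu(\sigma t)\simeq t^{-1/2+ia}e^{ikt^2/2},\qquad t\to+\infty. \tag{4}
$$

The even ($p=0$) and odd ($p=1$) solutions are

$$
X_p(a,t)=\frac{\sigma^{\nu+1}\Gamma(-\nu)}{\sqrt{2\pi}}\left[D_\nu(-\sigma t)+(-1)^pD_\nu(\sigma t)\right]. \tag{5}
$$

The Wronskian of $D_\nu(z)$ and $D_\nu(-z)$ is $\sqrt{2\pi}/\Gamma(-\nu)$ [8], so $X_p'O-X_pO'=\sigma^2$. For real $k$, this equals $O^{*\prime}O-O^*O'$. Hence $X_p=O^*+s_pO$, and $|s_p(a)|=1$ because $X_p$ is a multiple of a real function. The outgoing Green function of Eq. (3) on the half-line is

$$
R_p(a;t,t')=\sigma^{-2}X_p(a,t_<)\,O(a,t_>). \tag{6}
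$$

We extend it to negative $t$ or $t'$ with parity $(-1)^p$.

The Weber waves [14] are

$$
\Phi_p(a;\mathbf r)=X_p(a,\xi)\,X_p(-a,\eta). \tag{7}
$$

Their incoming cylindrical part is $A_p(a,\theta)\,e^{-ikr}/\sqrt r$, where

$$
A_p(a,\theta)=(\operatorname{sgn}\theta)^p\,\frac{|\tan(\theta/2)|^{ia}}{\sqrt{|\sin\theta|}},\qquad 0<|\theta|<\pi. \tag{8}
$$

In the variable $\tau=\ln|\tan(\theta/2)|$ these functions are Fourier modes, so they are complete and $\int d\theta\,A_p^*(a,\theta)A_{p'}(a',\theta)=4\pi\delta_{pp'}\delta(a-a')$.

In this normalization, the known expansion [7,14] of the plane wave $\phi_\beta=e^{ikr\cos(\theta-\beta)}$ reads

$$
\phi_\beta(\mathbf r)=\frac1{2\sqrt\pi\,\sigma}\sum_{p=0}^1(-1)^p\int_{-\infty}^\infty da\,A_p(a,\beta)\,\Phi_p(a;\mathbf r),\qquad 0<|\beta|<\pi. \tag{9}
$$

Conversely, $\Phi_p$ is a superposition of plane waves with angular spectrum proportional to $A_p^*(a,\beta)$.

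## III. SCATTERING BY CROSSING PARABOLIC WALLS

Consider finitely many complete parabolae $\xi=\xi_j>0$ and $\eta=\eta_l>0$, with constant reduced strengths $g_j\ge0$ and $g_l'\ge0$. Their potential is

$$
V=\frac{U(|\xi|)+W(|\eta|)}{h^2},\qquad U(t)=\sum_jg_j\delta(t-\xi_j),\qquad W(t)=\sum_lg'_l\delta(t-\eta_l). \tag{10}
$$

Each wall of one family crosses each wall of the other twice. The Schrödinger equation nevertheless separates, since $U$ or $W$ is simply added to the operator in Eq. (3).

Let $\mathbb R_{ij}=R_p(a;\xi_i,\xi_j)$ and $\mathsf g=\operatorname{diag}(g_j)$, and define

$$
F^U_p(a)=\det(1+\mathsf g\mathbb R),\qquad \mathbb T=(1+\mathsf g\mathbb R)^{-1}\mathsf g. \tag{11}
$$

The one-dimensional wave and Green function in the presence of $U$ are

$$
\begin{aligned}
X^U_p(a,t)&=X_p(a,t)-\sum_{ij}R_p(a;t,\xi_i)\,\mathbb T_{ij}\,X_p(a,\xi_j),\\
R^U_p(a;t,t')&=R_p(a;t,t')-\sum_{ij}R_p(a;t,\xi_i)\,\mathbb T_{ij}\,R_p(a;\xi_j,t').
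\end{aligned} \tag{12}
$$

Appendix A shows that $F_p^U$ has no real zeros, that it tends to 1 as $|a|\to\infty$, and that

$$
X_p^U=\begin{cases}X_p/F_p^U,&0\le t\le\min\xi_j,\\[2pt] O^*+s_p\,(F_p^{U*}/F_p^U)\,O,&t\ge\max\xi_j.\end{cases} \tag{13}
$$

The quantities with superscript $W$ are defined in the same way.

### A. Scattered waves and $S$ matrix

The product

$$
\Psi_p(a;\mathbf r)=X^U_p(a,\xi)\,X^W_p(-a,\eta) \tag{14}
$$

satisfies the jump conditions on all the walls. By Eq. (13), it has the same incoming cylindrical part as $\Phi_p$. Since the walls reach infinity, this alone does not imply the integral equation. We prove in Appendix B that $\Psi_p$ does solve Eq. (1) with $\phi=\Phi_p$, and that the solutions can be superposed as in Eq. (9). Therefore

$$
\boxed{\ \psi_\beta(\mathbf r)=\frac1{2\sqrt\pi\,\sigma}\sum_{p=0}^1(-1)^p\int_{-\infty}^\infty da\,A_p(a,\beta)\,X^U_p(a,\xi)\,X^W_p(-a,\eta).\ } \tag{15}
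$$

Equation (15) is our first main result. It solves the LSE for the potential (10), for every $k>0$ and every direction $0<|\beta|<\pi$. The integrand decays exponentially in $|a|$, uniformly on bounded regions of the plane.

The two axial directions are exceptional. If a wall opens toward an axial wave, the phases of $G$ and $\phi$ cancel along it, and even the first Born integral diverges logarithmically.

From Eq. (13), the walls multiply the outgoing cylindrical part of $\Phi_p$ by

$$
\mathcal S_p(a)=\frac{F_p^U(a)^*}{F_p^U(a)}\;\frac{F_p^W(-a)^*}{F_p^W(-a)}. \tag{16}
$$

The $S$ matrix is thus unitary and diagonal in the Weber basis. It is exactly the product of the $S$ matrices of the two families taken separately, although the families intersect.

### B. Green function

Appendix C shows that the outgoing Green function of $-\nabla^2+V-k^2$ is

$$
\mathcal G(\mathbf r,\mathbf r')=G(\mathbf r,\mathbf r')+\frac{\sigma^2}{4\pi}\sum_{p=0}^1\int_{-\infty}^\infty da\,\Big[R^U_p(a;\xi,\xi')R^W_p(-a;\eta,\eta')-R_p(a;\xi,\xi')R_p(-a;\eta,\eta')\Big]. \tag{17}
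$$

The integral converges absolutely for all $\mathbf r$ and $\mathbf r'$, including points on the walls. Equation (17) also holds for absorbing walls, whose strengths have a nonnegative real part and a negative imaginary part. We will use this in Sec. IV.

### C. One wall and two walls

**Single wall.** For $U=0$ and one wall $\eta=\eta_0$ of reduced strength $g$, Eq. (15) covers incidence on both the convex and the concave side. The axial solution of Ref. [6] is proportional to the product (14) with $p=0$ and $a=-i/2$. Its denominator is

$$
1+gR_0(i/2;\eta_0,\eta_0)=1+(g/\sigma)\,D_{-1}(\sigma\eta_0)\,D_0(i\sigma\eta_0).
$$

The expression in Ref. [6] has $g$ in place of $g/\sigma$. The factor $1/\sigma$ is required by the jump condition, and it arises there from the substitution $z=\sigma\xi$ in the orthogonality integral.

**Two opposite walls.** The walls $\xi=\xi_0$ and $\eta=\eta_0$, with reduced strengths $g_1$ and $g_2$, enclose the billiard $\Omega=\{|\xi|<\xi_0,\ |\eta|<\eta_0\}$. Inside it,

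$$
\psi_\beta=\frac1{2\sqrt\pi\,\sigma}\sum_{p=0}^1(-1)^p\int_{-\infty}^\infty\frac{A_p(a,\beta)\,\Phi_p(a;\mathbf r)\,da}{[1+g_1R_p(a;\xi_0,\xi_0)]\,[1+g_2R_p(-a;\eta_0,\eta_0)]}. \tag{18}
$$

A separated resonant state is outgoing in both coordinates. It occurs at complex $(k,a)$ where both brackets in Eq. (18) vanish. Equivalently, its two factors satisfy

$$
X+\ell_jX'=0,\qquad \ell_j=\big(g_j-O_j'/O_j\big)^{-1}, \tag{19}
$$

on the inner side of the walls, with $O_1=O(a,\xi_0)$ and $O_2=O(-a,\eta_0)$.

Let $E_n(\xi_0,\eta_0)$ be the energy of a separated Dirichlet eigenstate of $\Omega$, and put $B_1=-\partial E_n/\partial\xi_0$ and $B_2=-\partial E_n/\partial\eta_0$. The eigenvalues $\lambda_j(E,\ell_j)$ of $-d^2/dt^2-Et^2$ with conditions (19) are simple and real analytic near $\ell_j=0$, and $\partial_E\lambda_j=-\langle t^2\rangle<0$. Hence $\lambda_1+\lambda_2=0$ defines a real analytic function $E(\ell_1,\ell_2)$.

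To first order, $\ell_j$ is an outward displacement of a Dirichlet wall, so $\partial E/\partial\ell_j=-B_j$. The implicit function theorem in $1/g_j$ then gives one solution near $E_n$ when $g=\min g_j$ is large. Since $\operatorname{Im}(O'/O)=k/|O|^2$, we find

$$
\operatorname{Re}E=E_n-\sum_j\frac{B_j}{g_j}+\mathcal O(g^{-2}),\qquad
\operatorname{Im}E=-k\sum_j\frac{B_j}{g_j^2|O_j|^2}+\mathcal O(g^{-3}), \tag{20}
$$

with $k$ and $a$ evaluated at the Dirichlet state.

## IV. SCATTERING BY A CONFOCAL PARABOLIC BILLIARD

We now turn to the closed billiard, whose wall $\mathcal D=\partial\Omega$ ends at the two corners. Its exterior is not separable. However, $\mathcal D$ is part of the union $\mathcal C_\infty$ of the two complete parabolae. We can therefore describe it by a reduced strength $q(t)$ on $\mathcal C_\infty$ that vanishes beyond the corners.

More generally, we let $q$ be any bounded real function of compact support on $\mathcal C_\infty$. This includes finite segments, billiards with openings, and walls of constant $\gamma$. The incident wave is any solution of the Helmholtz equation in the plane, so axial incidence is now allowed.

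### A. Exact series

Let $\hat G$ be the operator with kernel $G$ on $L^2(\mathcal C_\infty,dt)$. In terms of $\rho=q\psi$, Eq. (1) becomes

$$
(1+q\hat G)\rho=q\phi,\qquad \psi(\mathbf r)=\phi(\mathbf r)-\int_{\mathcal C_\infty}dt'\,G(\mathbf r,\mathbf r')\rho(t'). \tag{21}
$$

Choose any $\mu>0$. Let $\hat K$ be the operator on $\mathcal C_\infty$ whose kernel is Eq. (17) for the two absorbing walls $g_1=g_2=-i\mu$. In this case $\mathbb T$ is a scalar, so the kernel is a single integral of parabolic cylinder functions. Appendix C shows that $\hat G$ is bounded and that

$$
\operatorname{Im}\langle f,\hat Gf\rangle\ge0,\qquad \hat K=\hat G(1-i\mu\hat G)^{-1}. \tag{22}
$$

Define

$$
\hat C=1+2i\mu\hat K=\frac{1+i\mu\hat G}{1-i\mu\hat G},\qquad \Theta=\frac{q+i\mu}{q-i\mu},\qquad \hat M=\tfrac12\big(1+\Theta\hat C\big). \tag{23}
$$

By Eq. (22), $\|(1+i\mu\hat G)f\|\le\|(1-i\mu\hat G)f\|$, so $\|\hat C\|\le1$. Also $|\Theta|=1$. The parallelogram law then gives

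$$
\|\hat Mv\|^2+\|(1-\hat M)v\|^2\le\|v\|^2. \tag{24}
$$

Multiplying out Eq. (23), we obtain

$$
1-\hat M=\frac{-i\mu}{q-i\mu}\,(1+q\hat G)\,(1-i\mu\hat G)^{-1}. \tag{25}
$$

Thus, with $v=(1-i\mu\hat G)\rho$, Eq. (21) is equivalent to

$$
(1-\hat M)v=-\tfrac{i\mu}2(1+\Theta)\phi. \tag{26}
$$

The right-hand side is square integrable because $\Theta=-1$ wherever $q=0$.

We next show that $1+q\hat G$ is invertible. The operator $q\hat G$ is Hilbert-Schmidt, since its kernel has a logarithmic singularity and decays as $1/|t'|$. By the Fredholm alternative, it suffices to exclude a null vector $\rho$.

If $\rho=-q\hat G\rho$, then $\langle\rho,\hat G\rho\rangle$ is real, so the wave generated by $\rho$ carries no flux. By Rellich's lemma [15] and analyticity, this wave vanishes in every unbounded component of the complement of $\mathcal C_\infty$. Every point of $\mathcal C_\infty$ borders such a component. Continuity gives $\hat G\rho=0$, and hence $\rho=0$.

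By Eq. (25), $1-\hat M$ has a bounded inverse. Equation (24) then yields

$$
\|\hat M\|^2\le1-\|(1-\hat M)^{-1}\|^{-2}<1 .
$$

Summing the Neumann series for Eq. (26), and using $(1-i\mu\hat G)^{-1}=1+i\mu\hat K$, we arrive at

$$
\boxed{\ \rho=-\frac{i\mu}2\,(1+i\mu\hat K)\sum_{n=0}^\infty\left[\frac{1+\Theta}2+i\mu\,\Theta\hat K\right]^n(1+\Theta)\,\phi.\ } \tag{27}
$$

Equation (27) is our second main result. It gives the unique solution of the LSE for every $k>0$ and every bounded real strength function, with no condition of weak coupling or of distance from a resonance. It involves no discretization and no operator that remains to be inverted.

The $L^2$ error after $N$ terms is at most $\|\hat M\|^N\|v\|$. The field (21) converges at the same rate, uniformly on bounded regions, because $G(\mathbf r,\cdot)$ is locally bounded in $L^2(dt)$.

**Impenetrable billiard.** For $\gamma=\infty$ we set $\Theta=1$ on $\mathcal D$ and $\Theta=-1$ elsewhere. Equation (26) then states that $\hat G\rho=\phi$ on $\mathcal D$ and $\rho=0$ off $\mathcal D$.

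Let $\psi^D$ be the total field of the exterior Dirichlet problem. Its normal derivative is square integrable in spite of the corners [16]. By Green's representation, $\rho=h\,\partial_n\psi^D$ provides a solution $v$ of Eq. (26). The partial sums of the Neumann series are $v-\hat M^Nv$.

Since $\hat M$ is a contraction, the space is the orthogonal sum of the kernel of $1-\hat M$ and the closure of its range. Summing Eq. (24) over the iterates of any $f$ gives $\sum_N\|\hat M^N(1-\hat M)f\|^2\le\|f\|^2$. Hence $\hat M^N$ converges strongly to the projection on that kernel, and the series converges to a solution of Eq. (26).

The exterior Dirichlet problem has a unique solution, so Eqs. (21) and (27) give $\psi^D$ outside the billiard. This holds for every $k$, including the eigenenergies, although we no longer claim a geometric rate.

### B. Resonances

Let $\gamma=g\,w(s)$, where $w$ is Lipschitz continuous on each side and bounded below by a positive constant, and let $g\to\infty$. Take a simple Dirichlet eigenvalue $E_n$ with real normalized eigenfunction $u$, and put $b=\partial_nu$, with $n$ the outward normal. We eliminate the interior and exterior fields through boundary maps, as Exner did for smooth Dirac shells [17]. Here $(f_1,f_2)=\oint f_1f_2\,ds$.

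A solution in $\Omega$ with boundary values $f$ can be written as $cu$ plus a part orthogonal to $u$. Green's identity gives $(E-E_n)c=(b,f)$. Let $\Lambda(E)f$ be the normal derivative of the orthogonal part minus that of the outgoing exterior solution with the same boundary values. The jump condition becomes

$$
(gw+\Lambda)f=-c\,b .
$$

We use standard properties of these maps on Lipschitz boundaries [16]. Near $E_n$, the operator $\Lambda:H^{1/2}\to H^{-1/2}$ is analytic and symmetric, satisfies a Gårding inequality, and maps $H^1$ boundedly into $L^2$. The Gårding inequality gives $\|(gw+\Lambda)^{-1}\|=\mathcal O(1/g)$ on $L^2$. The resonance condition is therefore

$$
E-E_n+\big(b,(gw+\Lambda)^{-1}b\big)=0, \tag{28}
$$

which has exactly one root near $E_n$ by Rouché's theorem.

The function $u$ is a Weber wave (see Sec. IV C), so it is smooth up to the corners. Its gradient vanishes there, because $u$ vanishes on two transversal curves. Consequently, $f_0=b/w$ is Lipschitz continuous on all of $\mathcal D$, and $\Lambda f_0\in L^2$. Applying $(gw+\Lambda)^{-1}b=g^{-1}[f_0-(gw+\Lambda)^{-1}\Lambda f_0]$ twice in Eq. (28), we get

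$$
E=E_n-\frac{(b,f_0)}g+\frac{(f_0,\Lambda(E_n)f_0)}{g^2}+\mathcal O(g^{-3}). \tag{29}
$$

The imaginary part of $(f_0,\Lambda f_0)$ is minus the flux of the outgoing wave with boundary values $f_0$. By reciprocity, the far-field amplitude of this wave opposite to the direction $\beta$ has modulus $|(f_0,\partial_n\psi^D_\beta)|/\sqrt{8\pi k}$, where $\psi^D_\beta$ is the hard-wall field of $\phi_\beta$. Thus

$$
\begin{aligned}
\operatorname{Re}E&=E_n-\oint\frac{(\partial_nu)^2}{\gamma}\,ds+\mathcal O(g^{-2}),\\
\operatorname{Im}E&=-\frac1{8\pi}\int_{-\pi}^{\pi}d\beta\,\left|\oint\frac{\partial_nu\;\partial_n\psi^D_\beta}{\gamma}\,ds\right|^2+\mathcal O(g^{-3}).
\end{aligned} \tag{30}
$$

The field $\psi_\beta^D$ is given by Sec. IV A. The leading term of the width is nonzero, by Rellich's lemma.

For constant reduced strengths $g_1$ and $g_2$, Hadamard's variational formula turns the shift in Eq. (30) into $-B_1/g_1-B_2/g_2$. The resonances of the closed billiard thus agree with those of Eq. (20) up to $\mathcal O(g^{-2})$.

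A simple case occurs when $g_1\xi_0=g_2\eta_0=Q$. Then $\gamma=Q/(2\,\mathbf r\cdot\mathbf n)$, and the Rellich identity $\oint(\mathbf r\cdot\mathbf n)\,b^2ds=2E_n$ gives

$$
E=E_n\,(1-4/Q)+\mathcal O(Q^{-2}). \tag{31}
$$

Every simple level then has the same relative shift.

### C. Transparency

Reference [6] interprets the resonances as transparency of the billiard and associates them with an eigenvalue 1 of the $S$ matrix. Eckmann and Pillet proved a weak form of this duality for hard walls and showed that the strong form can fail [18]. For the parabolic billiard, the question can be settled completely.

Let $\gamma$ be positive and bounded, and suppose that $\psi=\phi$ outside $\Omega$. Inside, $\psi-\phi$ solves the Helmholtz equation and vanishes on $\mathcal D$. The jump condition gives $\partial_n(\psi-\phi)=-\gamma\phi$ on the inner side. Green's identity with $\phi^*$ then yields

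$$
\oint\gamma|\phi|^2ds=0,
$$

so $\phi=0$ on $\mathcal D$. The same conclusion is immediate for $\gamma=\infty$. Conversely, if $\phi=0$ on $\mathcal D$, then $\psi=\phi$ solves the LSE. A nonzero wave is therefore unscattered exactly when its restriction to $\Omega$ is a Dirichlet eigenfunction.

In each parity sector, such an eigenfunction lies in the kernel of the sum of two operators $-d^2/dt^2-k^2t^2$, acting on $(0,\xi_0)$ and $(0,\eta_0)$. Both have discrete spectra bounded below, so the kernel is spanned by finitely many products. By analyticity, $\phi$ is a finite sum of Weber waves $\Phi_p(a_j)$ in the whole plane.

The angular spectrum of this sum is a combination of the $A_p^*(a_j,\beta)$. Its squared norm is a sum over $p$ of terms

$$
2\int_{-\infty}^\infty d\tau\,\Big|\sum_jc_je^{-ia_j\tau}\Big|^2,
$$

which diverge unless all the $c_j$ vanish.

We conclude that the billiard is exactly transparent at each eigenenergy, for every wall strength, but only to combinations of the corresponding Weber waves. These carry infinite flux. A plane wave is always scattered, and the $S$ matrix on square-integrable angular spectra has no eigenvalue 1 at any energy.

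## V. CONCLUSIONS

We have extended the explicit solution of the LSE from one parabolic wall to any finite system of crossing confocal walls, Eqs. (15)–(17). With this system as an absorbing reference, we obtained the convergent solution (27) for the closed billiard and for finite segments with arbitrary bounded real strength. We also found the resonance shifts and widths and all the transparent waves.

The closed forms require complete parabolae of constant reduced strength. For the closed billiard, the result is a series and not a finite expression. Its convergence ratio depends on $k$, $q$, and $\mu$, and we have not estimated it explicitly or examined its numerical efficiency.

## APPENDIX A: THE ONE-DIMENSIONAL FUNCTIONS

In this appendix $k\neq0$, $0\le\arg k\le\pi/2$, $\operatorname{Re}g_j\ge0$, and $\operatorname{Im}g_j\le0$.

**Bounds.** For $\sigma>0$, the operator in Eq. (3) is a harmonic oscillator, and Mehler's formula gives

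$$
\begin{aligned}
R_p(a;t,t')&=\int_0^\infty ds\,e^{ias}\left[m(s;t,t')+(-1)^pm(s;t,-t')\right],\\
m(s;t,t')&=\frac1{\sigma\sqrt{4\pi\sinh s}}\exp\left[-\sigma^2\,\frac{(t^2+t'^2)\cosh s-2tt'}{4\sinh s}\right].
\end{aligned} \tag{A1}
$$

Since $\operatorname{Re}\sigma^2\ge0$, we have $|m|\le|\sigma|^{-1}(4\pi\sinh s)^{-1/2}$. This majorant belongs to $L^1\cap L^{3/2}$, so Eq. (A1) extends to the whole sector by analyticity and continuity.

By the Riemann-Lebesgue lemma and the Hausdorff-Young inequality, $R_p$ tends to zero as $|a|\to\infty$ and belongs to $L^\infty(da)\cap L^3(da)$. Both norms are bounded uniformly in $t$ and $t'$, and $R_p$ depends continuously on $(k,t,t')$ in both. In particular, $F_p^U\to1$.

**Absence of zeros.** If $F_p^U(a)=0$ for a real $a$, there is a nonzero solution $X$ of parity $p$ that equals $cO$ beyond the last wall. For $\operatorname{Im}k>0$ it decays as a Gaussian, and integration by parts gives

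$$
\frac1k\Big(\int_0^\infty|X'|^2dt+\sum_jg_j|X(\xi_j)|^2\Big)-k\int_0^\infty t^2|X|^2dt=2a\int_0^\infty|X|^2dt .
$$

The left side has a negative imaginary part and the right side is real, which is a contradiction.

For real $k$, the flux $\operatorname{Im}(X^*X')$ vanishes at $t=0$, cannot increase across a wall, and equals $k|c|^2$ at large $t$. Hence $c=0$ and $X\equiv0$. It follows that $\mathbb T$ is bounded in $a$, locally uniformly in $k$ and $g_j$.

**Proof of Eq. (13).** Let $k$ and $g_j$ be real, and let $\mathbf X$ and $\mathbf O$ be the vectors of values of $X_p$ and $O$ at the walls. Write $R_p(t,t')=\sigma^{-2}X_p(t)O(t')+L(t,t')$, where $L=0$ for $t\le t'$.

Before the first wall, $X^U_p=cX_p$ for a constant $c$. The wall values of $X^U_p$ are $c(1+\mathbb L\mathsf g)^{-1}\mathbf X$, where $\mathbb L$ is strictly triangular. Equation (12) and the determinant formula for a rank-one perturbation give

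$$
c^{-1}=1+\sigma^{-2}\mathbf O^T\mathsf g(1+\mathbb L\mathsf g)^{-1}\mathbf X=F_p^U .
$$

This is the Jost-Pais relation [19].

Beyond the last wall, the coefficient of $O$ is $s_p-\sigma^{-2}\mathbf X^T\mathbb T\mathbf X$. Since $X_p^*=X_p/s_p$, Eq. (6) gives $\mathbb R-\mathbb R^*=\mathbf X\mathbf X^T/(\sigma^2s_p)$. The same determinant formula shows that the coefficient equals $s_pF_p^{U*}/F_p^U$.

**Spectral density.** The function $R_p^U$ has the form (6), with $X^U_p$ and the outgoing solution in the presence of $U$. Therefore

$$
\operatorname{Im}R_p^U(a;t,t')=\frac{X_p^U(a,t)\,X_p^U(a,t')^*}{4k}. \tag{A2}
$$

So $X^U_p$ is bounded uniformly in $a$ and $t$. By Stone's formula, the transform $\tilde f(a)=\int_0^\infty fX_p^U\,dt$ also satisfies $\int|\tilde f|^2da\le2\pi\|f\|^2$.

## APPENDIX B: VERIFICATION OF THE INTEGRAL EQUATION

**Weber waves.** Fix $a$ and $\mathbf r$, and let $\delta\Psi=\Psi_p-\Phi_p$. Near the origin $\Psi_p$ is a multiple of $\Phi_p$, so the coordinates introduce no singularity. Along a wall, $G=\mathcal O(|t|^{-1})$ and $\Psi_p=\mathcal O(|t|^{-1/2})$, so the wall integrals converge absolutely. By Green's identity on a disk of radius $r'$, Eq. (1) holds provided that

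$$
\int_{-\pi}^\pi d\theta'\,e^{-ikr\cos(\theta-\theta')}\,\sqrt{r'}\,(\partial_{r'}-ik)\,\delta\Psi\longrightarrow0\qquad(r'\to\infty). \tag{B1}
$$

The one-dimensional factors are $\mathcal O((1+|t|)^{-1/2})$ and their derivatives are $\mathcal O((1+|t|)^{1/2})$. Since $\partial_r=(\xi\partial_\xi+\eta\partial_\eta)/h^2$, both $\sqrt{r'}\,\delta\Psi$ and $\sqrt{r'}\,\partial_{r'}\delta\Psi$ are bounded by a constant times $|\sin\theta'|^{-1/2}$. This bound is integrable. It controls the error terms in the far-field form of $G$, and it makes small angles around the axis contribute uniformly little.

Away from the axis we use Eq. (13). The product $O^*O^*$ cancels in $\delta\Psi$, and the product $OO$ satisfies the radiation condition. The mixed products behave as $e^{\pm ikr'\cos\theta'}|r'\sin\theta'|^{-1/2\pm ia}$, so their contribution vanishes by the Riemann-Lebesgue lemma. This proves Eq. (B1).

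**Convergence of Eq. (15).** By Eq. (5) and Stirling's formula, $X_p(a,0)$ and $X_p'(a,0)$ are bounded by a power of $1+|a|$ times $e^{\pi(a-|a|)/4}$. By Eq. (13), the same holds for $X_p^U$ and $X_p^W$. On a bounded interval, Gronwall's inequality limits the further growth to $e^{\mathcal O(\sqrt{|a|})}$. The integrand is therefore $e^{-\pi|a|/2+\mathcal O(\sqrt{|a|})}$ at most.

**Plane waves.** For a plane wave, the wall integrals in Eq. (1) are oscillatory. We define them by inserting a smooth cutoff $\chi(t/L)$ of compact support, equal to 1 near the origin, and letting $L\to\infty$. At finite $L$ they commute with the integral over $a$. It remains to show that the omitted tails, integrated over $a$, tend to zero.

Consider half of a wall $\eta=\eta_l$; the other cases are identical. Its tail is $g_l'\,X_p^W(-a,\eta_l)\,\tilde f_L(a)$, where $f_L=[1-\chi(t/L)]\,G$. At large $t$ we have $G=e^{ikt^2/2}\zeta(t)$, with $\zeta^{(j)}=\mathcal O(t^{-1-j})$. For $H=-d^2/dt^2-k^2t^2$,

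$$
H\big(e^{ikt^2/2}\zeta\big)=-e^{ikt^2/2}\left(\zeta''+2ikt\,\zeta'+ik\zeta\right).
$$

Thus $f_L$ and $Hf_L$ are both $\mathcal O(1/t)$, and their $L^2$ norms are $\mathcal O(L^{-1/2})$. Two integrations by parts, with vanishing boundary terms, give $2ka\tilde f_L=\widetilde{Hf_L}$. The Cauchy-Schwarz inequality and the bound after Eq. (A2) yield

$$
\int da\,|\tilde f_L|\le\text{const}\,\big(\|f_L\|+\|Hf_L\|\big)=\mathcal O(L^{-1/2}).
$$

Since $A_p(a,\beta)$ and $X_p^W$ are bounded in $a$, the tails vanish. Hence $\psi_\beta$ satisfies Eq. (1) at every point.

## APPENDIX C: GREEN FUNCTION AND WALL OPERATORS

**Proof of Eq. (17).** Take first $k=i\kappa$ with $\kappa>0$, and nonnegative strengths. Decompose $\mathcal G=\frac12(\mathcal G_0+\mathcal G_1)$ by parity in $y$. On the quadrant $\xi,\eta>0$, $\mathcal G_p$ is the kernel of $(H_\xi+H_\eta)^{-1}$, where $H_\xi=-\partial_\xi^2+\kappa^2\xi^2+U$ and $H_\eta$ is defined likewise with $W$.

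Both operators have positive discrete spectra, and $R^U_p$ is the kernel of $(H_\xi-ia\sigma^2)^{-1}$. For any two eigenvalues,

$$
\frac1{\lambda_1+\lambda_2}=\frac{\sigma^2}{2\pi}\int_{-\infty}^\infty\frac{da}{(\lambda_1-ia\sigma^2)(\lambda_2+ia\sigma^2)} .
$$

Subtracting the same identity for $U=W=0$ gives Eq. (17).

By Eq. (12), each term of the integrand in Eq. (17) contains at least three factors $R_p$, multiplied by bounded factors. Appendix A and Hölder's inequality show that the integral converges absolutely. It is holomorphic in $k$ and the strengths in the interior of their quadrants, and continuous up to the boundaries, for $k\ne0$.

For $0<\arg k\le\pi/2$, the resolvent of $-\nabla^2+V$ is also holomorphic in these parameters. Indeed, the walls are a form-bounded perturbation, and $k^2$ lies outside the closed fourth quadrant, which contains the numerical range. Equation (17) therefore extends to all such parameters. Its limit at real $k$ exists and is, by definition, the outgoing Green function.

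**Proof of Eq. (22).** Put $z=\xi+i\eta$, so that $|\mathbf r-\mathbf r'|=|z^2-z'^2|/2$. For $\operatorname{Im}k\ge0$, the bound $|H_0^{(1)}(kd)|\le\sqrt{2/(\pi|k|d)}$ gives

$$
|G|\le\text{const}\;|z-z'|^{-1/2}\,|z+z'|^{-1/2}.
$$

On one parabola, the right side is at most a constant times $|t^2-t'^2|^{-1/2}$. Between the two parabolae, it is at most a constant times $|z-z'|^{-1}+|z+z'|^{-1}$, and each of these terms is a translate of $(t^2+t'^2)^{-1/2}$. These kernels are bounded on $L^2(\mathbb R)$, by Schur's test with the function $|t|^{-1/2}$. Hence $\hat G$ is bounded and, by dominated convergence, strongly continuous in $k$ up to the real axis.

For $0<\arg k<\pi/2$, the operator $\hat G$ is the restriction to the walls of $(-\nabla^2-k^2)^{-1}$, so $\operatorname{Im}\langle f,\hat Gf\rangle\ge0$. This implies $\|(1-i\mu\hat G)^{-1}\|\le1$. The resolvent identity shows that the restriction of $\mathcal G$ for strengths $-i\mu$ is $\hat G(1-i\mu\hat G)^{-1}$.

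By strong continuity and the uniform bound on the inverse, both statements persist at real $k$. There, $\hat K$ has the kernel (17) on compactly supported functions and extends by continuity to all of $L^2$.
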